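\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,booktabs,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FIXP}{\mathrm{FIXP}}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\Guard}{\mathsf{Guard}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\eps}{\varepsilon}

\title{One Gate Suffices for FIXP-Completeness\\ in Second-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimizu, and Huang, Liu, and Yan, recently showed that exact equilibria are
$\FIXP$-complete to compute in three models of automated bidding:
\begin{itemize}
\item second-price pacing under return-on-investment constraints, for every
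fixed rational multiplier cap above one;
\item generalized second-price sponsored shopping under budgets, even when all
items are displayed with click-through rate one;
\item second-price throttling, even with at most three positive bids per item,
all distinct.
\end{itemize}
We give a simpler proof of all three theorems. It starts from the observation
that the single gate $x_i=1/\max\{1,L_i(\bm x)\}$, where $L_i$ is affine with
nonnegative weights, is already $\FIXP$-complete. Each auction then needs just
one two-bidder gadget, and the pacing and shopping gadgets enforce the same
pair of inequalities. The proof uses no inverse gates, no separate gadgets for
affine operations or constants, and no restriction on fan-out.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
How much arithmetic must an auction perform before its equilibria are as hard
to find as arbitrary fixed points? Exact fixed points of algebraic maps are the
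subject of the class $\FIXP$~\cite{EY10}, whose piecewise-linear part is
$\PPAD$~\cite{Pap94,EY10}. In November 2026, Shimizu~\cite{Shi26} and Huang,
Liu, and Yan~\cite{HLY26} proved that three standard models of automated
bidding are complete for $\FIXP$.

Both proofs begin with a \emph{generalized circuit}, a possibly cyclic system of
gate equations~\cite{CDT09,FGHLP23}. In each auction they build gadgets for
affine operations and another gadget with a nonlinear response. In the pacing
and shopping models they invert this response by feedback. A reciprocal or a
square is then extracted, and the circuit is rewritten to limit how often a
variable is read. These layers suggest a question.
\begin{quote}\itshape
Is there a $\FIXP$-complete problem so close to the equilibrium conditions that
one gadget per auction is enough?
\end{quote}

There is, and it is the equation that governs a bidder with a budget. Put
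\[
 \rho(t)=\frac1{\max\{1,t\}}\qquad(t\in\mathbb R).
\]
A \emph{reciprocal system} consists of equations
\begin{equation}\label{eq:system}
 x_i=\rho\bigl(L_i(\bm x)\bigr),\qquad
 L_i(\bm x)=c_i+\sum_{j\ne i}w_{ij}x_j,\qquad w_{ij}\ge0,
\end{equation}
one for each variable. The coefficients are rational, $c_i$ may have either
sign, and each $L_i$ involves at most two variables. The sign condition on the
weights matches the auctions, in which more competition usually means a higher
payment.

\begin{theorem}[see Theorem~\ref{thm:reciprocal}]\label{thm:intro}
Solving a reciprocal system is $\FIXP$-complete, even when the coefficients are
confined to a fixed finite set.
\end{theorem}

From this we derive the three auction theorems of~\cite{Shi26} with all the
restrictions stated there. Shimizu's theorem on circuits with the gate
$1/(1+\tau u)$ also follows (Corollary~\ref{cor:tau}), although the auction
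reductions do not need it. The three statements below are due
to~\cite{Shi26,HLY26}; our contribution is their proof.

\subsection{Pacing under ROI Constraints}
A pacing bidder scales all its values by one multiplier and submits the results
to parallel second-price auctions. Its return-on-investment (ROI) constraint
forbids it to pay more than the value it obtains. Li and Tang~\cite{LT24} showed
that approximate equilibria are $\PPAD$-hard. Filos-Ratsikas, Hansen, H\o gh, and
Hollender~\cite{FRHH24} placed the exact problem in $\FIXP$.

\begin{theorem}[Informal]
For each fixed rational $\delta>0$, exact ROI pacing equilibria with multipliers
in $[1,1+\delta]$ are $\FIXP$-complete to compute.
\end{theorem}
See Section~\ref{sec:roi} for the precise statement and the proof.

\subsection{Budgets in Sponsored Shopping}
In sponsored shopping~\cite{DLPST26}, a seller advertises several items in one
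ranking. Under the generalized second-price (GSP) rule, an item is charged the
next bid of a different seller. Hansen, Li, and Nie~\cite{HLN26} proved that the
exact problem is in $\FIXP$ and that its approximate version is $\PPAD$-complete.

\begin{theorem}[Informal]
The multipliers of an exact budget-constrained GSP equilibrium are
$\FIXP$-complete to compute, even if every item is displayed with click-through
rate one.
\end{theorem}
See Section~\ref{sec:gsp}.

\subsection{Throttling}
A throttled bidder keeps its bids fixed and meets its budget by staying out of
the market with some probability. Chen, Kroer, and Kumar~\cite{CKK21} proved
membership in $\FIXP$ and $\PPAD$-hardness of approximation, and
Liu~\cite{Liu26} made the latter tight.

\begin{theorem}[Informal]
Exact second-price throttling equilibria are $\FIXP$-complete to compute, even
if no item has more than three positive bids or two equal positive bids.
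\end{theorem}
See Section~\ref{sec:throttling}.

\subsection{Background and Related Work}
\paragraph{The Two Earlier Proofs.}
Shimizu~\cite{Shi26} passes through four circuit transformations: squaring from
reciprocals, an inverse pseudogate, a reduction of affine gates to a finite
basis, and a copying step that bounds fan-out and assigns types to variables.
Each auction then simulates three kinds of gate. Huang, Liu, and
Yan~\cite{HLY26} use inverse feedback, square extraction, polarization, and
fan-out reduction, again with separate affine and nonlinear gadgets. Here
Theorems~\ref{thm:reciprocal} and~\ref{thm:sharing} replace all these
transformations, and each auction simulates one kind of gate.

Both papers contain further results that we do not revisit. For example,
\cite{Shi26} remarks on a basis of two gate functions, and \cite{HLY26} treats
ROI-constrained GSP and bounds the number of items per bidder.

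\paragraph{Borrowed Ingredients.}
Our item-level constructions are adapted from earlier work. From~\cite{Shi26} we
take the idea of basing these reductions on reciprocals, the two kinds of item
used in pacing, the four-item controller and the readout for GSP, the bound
$1/4$ on GSP multipliers, and the throttling items. Similar tied-bid gadgets
appear in~\cite{HLY26}. A guard bidder, geometrically separated scales, and
blocks of identical items that multiply a price were used for GSP
in~\cite{HLN26}. What is new here is the choice of the two intermediate
problems, the direct reductions to them, and the resulting use of a single
gadget in each model.

\paragraph{Reciprocals in Real Computation.}
Obtaining squares from sums and reciprocals is classical. It underlies the
problem ETR-INV of Abrahamsen, Adamaszek, and Miltzow~\cite{AAM22}. The
partial-fraction identity that we use is the one in~\cite[Lemma~4.1]{Shi26}.
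Reciprocals also drive the $\FIXP$-hardness of Hylland--Zeckhauser equilibria,
due to Liu, Tao, and Yan~\cite{LTY26}.

\section{Proof Overview}\label{sec:overview}

\subsection{One Decreasing Gate}
An equation of the form~\eqref{eq:system} can only respond negatively to its
inputs. We therefore represent each circuit value by a \emph{decreasing} affine
function of a system variable. For an input $e\in[0,1]$, two equations produce
$1/(2-e)$ and an affine copy of $1/(2+e)$. Inverting the first, the second, or
their sum gives
\[
 2-e,\qquad 2+e,\qquad 1-e^2/4.
\]
These are decreasing affine functions of $e$, $1-e$, and $e^2$. The maximum in
$\rho$ supplies the truncation, so we have all the gates of a known
$\FIXP$-complete problem.

\subsection{Sharing an Item}
In pacing and in GSP, the nonlinearity comes from two tied bidders who divide
something in proportions $z$ and $1-z$. After normalization, their costs at a
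common bid $p$ are $zp$ and $(1-z)(p-1)$ in both models. If they can afford to
spend $a$ and $b$, and both spend everything, then
\[
 \frac ap+\frac b{p-1}=1 .
\]
We let \emph{both} amounts depend on the other bidders. The choice
$(a,b)=(\frac34\ell,\frac14(\ell-1))$ gives $p=\ell$, so the gadget can be
affine. To enforce $xL=1$ for $x=p-3$, we aim for the share $z=\frac34-\eps L$.
The costs $zp$ and $(1-z)(p-1)$ then contain one nonlinear term, $xL$. We
replace it by $1$ and use the resulting affine expressions as $a$ and $b$. The
displayed equation becomes exactly $xL=1$.

\subsection{Throttling}
A throttled bidder obeys the rule $\theta=\rho(C/M)$, where $M$ is its budget
and $C$ its cost of participating. This is~\eqref{eq:system}, except that a cost
cannot have a negative constant term. So one bidder responds to $k+L_i$ for a
large constant $k$, and a second bidder removes the shift.

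\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $\clip(t)=\min\{1,\max\{0,t\}\}$. Considering
the cases $x<1$ and $x=1$ shows that, for $x\in[0,1]$ and $t\in\mathbb R$,
\begin{equation}\label{eq:rho}
 x=\rho(t)\quad\Longleftrightarrow\quad
 xt\le1,\ \text{with equality if }x<1 .
\end{equation}

\begin{definition}[\cite{EY10}]
An \emph{SL-reduction} maps instances of one search problem to instances of
another in polynomial time. From every solution of the new instance it must
recover a solution of the old one, each coordinate being a rational affine
function of a single new coordinate; these functions are also computed in
polynomial time. A problem is in $\FIXP$ if it SL-reduces to finding a fixed
point of a continuous self-map of a cube, given by a circuit over
$+,-,\times,\div,\min,\max$ and rational constants.
\end{definition}

SL-reductions compose, and hardness always refers to them. We use one hardness
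result from the literature.

\begin{lemma}[{\cite[Proposition~5.6]{FGHLP23}}]\label{lem:source}
The following problem is $\FIXP$-complete. For each $i\in[N]$ we are given one
gate equation of the form
\[
 u_i=\min\{1,u_j+u_k\},\qquad u_i=1-u_j,\qquad\text{or}\qquad u_i=u_j^2,
\]
and we must find $\bm u\in[0,1]^N$ satisfying all of them.
\end{lemma}

A family of systems is \emph{bounded} if one finite set of rationals contains
all of their coefficients. A \emph{constant} may depend on this set, but not on
the individual system.

\section{Two Single-Gate Problems}\label{sec:framework}

\subsection{Reciprocal Systems}
A solution of a reciprocal system is a fixed point of the algebraic self-map
$\bm x\mapsto(\rho(L_i(\bm x)))_i$ of the unit cube. The problem is therefore in
$\FIXP$, and Theorem~\ref{thm:intro} comes down to the following.

\begin{theorem}\label{thm:reciprocal}
Solving reciprocal systems is $\FIXP$-hard for some bounded family.
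\end{theorem}
\begin{proof}
Take an instance of Lemma~\ref{lem:source}. Give gate $i$ three variables
$g_i,h_i,s_i$, and \emph{define} $u_i$ as the affine function of $s_i$ in the
third column of Table~\ref{tab:gates}. Let $\sigma_i$ be the total input of the
gate, that is, $u_j+u_k$ or $u_j$. Impose
\[
 g_i=\rho(2-\sigma_i),\qquad h_i=\rho(4g_i-1),
\]
and the equation for $s_i$ in the second column. Each $u_j$ decreases with
$s_j$, so all weights are nonnegative. These equations form a reciprocal system
from a bounded family.

\begin{table}[H]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll|ll}
\toprule
Gate & Equation for $s_i$ & Definition of $u_i$ & Value of $s_i$ & Value of $u_i$\\
\midrule
sum & $s_i=\rho(2g_i)$ & $2-2s_i$ & $1-e/2$ & $e$\\
complement & $s_i=\rho(1+h_i)$ & $3-4s_i$ & $(2+e)/4$ & $1-e$\\
square & $s_i=\rho\bigl(g_i+\frac{1+h_i}4\bigr)$ & $4-4s_i$ & $1-e^2/4$ & $e^2$\\
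\bottomrule
\end{tabular}
\caption{The construction, and the values it forces, where $e=\min\{1,\sigma_i\}$.}
\label{tab:gates}
\end{table}

Fix a solution. Every $u_i$ is nonnegative. For sums and squares this is because
$s_i\le1$. For complements, $g_i\le1$ gives $h_i\ge1/3$ and hence $s_i\le3/4$.
Thus $e=\min\{1,\sigma_i\}$ lies in $[0,1]$, and
\[
 g_i=\frac1{2-e},\qquad h_i=\rho\Bigl(\frac{2+e}{2-e}\Bigr)=\frac{2-e}{2+e}.
\]
The arguments of $\rho$ in the three rows of the table are therefore
\[
 \frac2{2-e},\qquad \frac4{2+e},\qquad
 \frac1{2-e}+\frac1{2+e}=\frac4{4-e^2}.
\]
Each is at least $1$, which gives the last two columns. In particular
$\bm u\in[0,1]^N$. Hence $e=u_j$ at every unary gate, and all gate equations
hold.
\end{proof}

The next corollary is not used later.

\begin{corollary}[{\cite[Theorem~1.1]{Shi26}}]\label{cor:tau}
Fix a rational $\tau>0$. It is $\FIXP$-complete to find $\bm x\in[0,1]^N$
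satisfying, for each $i$, a given equation $x_i=\clip(ax_j+bx_k+c)$ with rational
$a,b,c$, or $x_i=1/(1+\tau x_j)$.
\end{corollary}
\begin{proof}
The right-hand sides form an algebraic self-map of the cube, which gives
membership. For hardness we use Theorem~\ref{thm:reciprocal}. Choose a constant
integer $m\ge1$ such that every $L_i$ is at most $1+m\tau$ on the cube. One gate
computes $u=\clip((L_i-1)/(m\tau))$, and then $1+m\tau u=\max\{1,L_i\}$. Two
gates compute the self-map
\[
 f(u)=\frac1\tau\Bigl(1-\frac1{1+\tau u}\Bigr)=\frac u{1+\tau u}
\]
of $[0,1]$. By induction its $m$th iterate is $f^m(u)=u/(1+m\tau u)$. A last gate
sets $x_i=\clip(1-m\tau f^m(u))=1/(1+m\tau u)=\rho(L_i)$.
\end{proof}

\subsection{Sharing Systems}
An \emph{allowance} is a function $c+\sum_{j\in J}w_j(4-p_j)$ with
$1\le|J|\le3$, rational $c$, and positive rational weights $w_j$. We call $c$ its
\emph{base} and the summands $w_j(4-p_j)$ its \emph{terms}.

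\begin{definition}[Sharing system]\label{def:sharing}
A \emph{sharing system} gives each variable $p_i$, $i\in[n]$, two allowances
$a_i,b_i$ that do not involve $p_i$. Their bases satisfy $a_i^0>2$ and $b_i^0>0$.
A vector $\bm p\in[0,4]^n$ is a \emph{solution} if for every $i$ there is a share
$z\in[0,1]$ such that
\begin{equation}\label{eq:share}
 zp_i\le a_i(\bm p),\qquad (1-z)(p_i-1)\le b_i(\bm p),\qquad
 \text{with equality in both if }p_i<4 .
\end{equation}
\end{definition}
Note that $a_i>2$ and $b_i>0$ throughout $[0,4]^n$.

\begin{theorem}\label{thm:sharing}
Solving sharing systems is $\FIXP$-hard for some bounded family.
\end{theorem}
\begin{proof}
Take a reciprocal system from Theorem~\ref{thm:reciprocal}. For its $i$th
equation create two variables $p_i,q_i$, and abbreviate
\[
 x_i=4-q_i,\qquad y_i=p_i-3=1-(4-p_i).
\]
Give $q_i$ the allowances $\frac34(7-p_i)$ and $\frac14(6-p_i)$, whose bases are
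$9/4$ and $1/2$. Give $p_i$ the allowances
\[
 a_i=\tfrac34(x_i+3)-\eps\bigl(1+3L_i(\bm y)\bigr),\qquad
 b_i=\tfrac14(x_i+2)+\eps\bigl(1+2L_i(\bm x)\bigr).
\]
They have the required form because $L_i$ has nonnegative weights and involves
at most two variables, neither with index $i$. Their bases are
$\frac94-\eps(1+3L_i(\bm 1))$ and $\frac12+\eps(1+2L_i(\bm 0))$. These exceed $2$
and $0$ for a small enough rational constant $\eps>0$, so we obtain a bounded
family of sharing systems.

Fix a solution, and let $t$ be any variable, with allowances $a,b$. Then $t>1$,
since $t<4$ implies $(1-z)(t-1)=b>0$. Divide the inequalities~\eqref{eq:share} by
$t$ and $t-1$ and add them:
\begin{equation}\label{eq:frac}
 \frac at+\frac b{t-1}\ge1,\qquad\text{with equality if }t<4 .
\end{equation}

First take $t=q_i$. The left-hand side of~\eqref{eq:frac} is strictly decreasing
in $t>1$ and equals $1$ at $t=7-p_i$. Hence $q_i=\min\{4,7-p_i\}$, that is,
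$x_i=\max\{0,y_i\}$.

Now take $t=p_i$ and put $\lambda=L_i(\bm x)$. Since $\bm y\le\bm x$, we have
$L_i(\bm y)\le\lambda$ and $p_i\le x_i+3$. As $a_i,b_i>0$, it follows that
\begin{align*}
 \frac{a_i}{p_i}+\frac{b_i}{p_i-1}
 &\ge\frac{\frac34(x_i+3)-\eps(1+3\lambda)}{x_i+3}
    +\frac{\frac14(x_i+2)+\eps(1+2\lambda)}{x_i+2}\\
 &=1+\frac{\eps\,(1-x_i\lambda)}{(x_i+2)(x_i+3)} .
\end{align*}
If $x_i=0$, then $p_i\le3$ and the last expression exceeds $1$, contradicting
\eqref{eq:frac}. So all $x_i$ are positive, $\bm x=\bm y\in(0,1]^n$, and the
inequality above is an equality. Now~\eqref{eq:frac} says that $x_i\lambda\le1$,
with equality if $x_i<1$. By~\eqref{eq:rho}, $x_i=\rho(L_i(\bm x))$.
\end{proof}

\section{Pacing under ROI Constraints}\label{sec:roi}

\subsection{Model}
Fix a rational $\delta>0$. There are at least two bidders, and bidder $\ell$ has
a rational value $v_{\ell s}\ge0$ for item $s$. Every item has positive value to
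someone. Bidder $\ell$ picks $\alpha_\ell\in[1,1+\delta]$ and bids
$\alpha_\ell v_{\ell s}$. The price of an item is its second-highest bid, with
ties counted by multiplicity. If $\ell$ receives the fractions $z_{\ell s}\ge0$,
its \emph{surplus} is
$\Delta_\ell=\sum_s z_{\ell s}(v_{\ell s}-\mathrm{price}_s)$.

\begin{definition}[{\cite[Definition~7.4]{FRHH24}}]
The pair $(\bm\alpha,\bm z)$ is an \emph{ROI pacing equilibrium} if each item is
divided entirely among its highest bidders, and every bidder has
$\Delta_\ell\ge0$, with equality if $\alpha_\ell<1+\delta$.
\end{definition}

\begin{theorem}\label{thm:roi}
For each fixed rational $\delta>0$, finding an exact ROI pacing equilibrium is
$\FIXP$-complete.
\end{theorem}
Equilibria exist and finding one is in $\FIXP$ by
\cite[Theorems~7.2 and~7.3]{FRHH24}. It remains to prove hardness.

\subsection{Gate Construction}
Take a sharing system and put $\eta=\delta/4$. For each variable $p_i$ create
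bidders $A_i$ and $B_i$, the \emph{holders} of the allowances $a_i$ and $b_i$.
There are two kinds of item, and all unmentioned values are zero.
\begin{itemize}
\item For each $i$, a \emph{shared item} is worth $1$ to $A_i$ and $1+\eta$ to
$B_i$.
\item For each allowance $c+\sum_{j\in J}w_j(4-p_j)$ and each $j\in J$, a
\emph{readout item} is worth $w_j$ to $A_j$ and $(1+\delta)w_j+\eta c/|J|$ to the
holder. The holder is different from $A_j$ by Definition~\ref{def:sharing}.
\end{itemize}

\subsection{Correctness}
\begin{proof}[Proof of Theorem~\ref{thm:roi}]
Fix an equilibrium and define $p_i\in[0,4]$ by $\alpha_{A_i}=1+\eta p_i$. We show
that $\bm p$ solves the sharing system, which suffices by
Theorem~\ref{thm:sharing}.

On a readout item the holder bids more than $(1+\delta)w_j$, so it outbids $A_j$
and receives the whole item. It pays $w_j(1+\eta p_j)$ and gains
$\eta\bigl(w_j(4-p_j)+c/|J|\bigr)$. In total, readout items give $A_i$ the surplus
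$\eta a_i(\bm p)>0$ and $B_i$ the surplus $\eta b_i(\bm p)>0$.

On the shared item, $B_i$ bids at least as much as $A_i$. Otherwise it would
receive none of the item, so its surplus would be positive, its multiplier would
be $1+\delta$, and its bid would be the higher one after all. The price is thus
$1+\eta p_i$. If $z$ is the fraction that goes to $A_i$, then
\[
 \Delta_{A_i}=\eta\bigl(a_i(\bm p)-zp_i\bigr),\qquad
 \Delta_{B_i}=\eta\bigl(b_i(\bm p)-(1-z)(p_i-1)\bigr).
\]
Both are nonnegative. Suppose that $p_i<4$. Then $\Delta_{A_i}=0$, so $z>0$ and
the two bids are tied. This gives $\alpha_{B_i}<\alpha_{A_i}<1+\delta$, so
$\Delta_{B_i}=0$ too. We have verified~\eqref{eq:share}.
\end{proof}

\section{Budgets in Sponsored Shopping}\label{sec:gsp}

\subsection{Model}
Every item has one owner and a positive rational value, and every bidder $\ell$
has a positive rational budget $M_\ell$. Bidder $\ell$ picks
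$\alpha_\ell\in[0,1]$ and bids $\alpha_\ell$ times the value on each of its items.
A ranking of all the items is \emph{valid} if the bids are nonincreasing along
it. There is a slot for every item, with click-through rate one. An item is
charged the bid of the first later item with a different owner, or zero if there
is none.

\begin{definition}[{\cite{HLN26}}]
An \emph{equilibrium} consists of multipliers $\bm\alpha$ and a distribution over
valid rankings such that each bidder's expected payment is at most $M_\ell$,
with equality if $\alpha_\ell<1$.
\end{definition}

\begin{theorem}\label{thm:gsp}
Finding the multiplier vector of an exact equilibrium is $\FIXP$-complete.
\end{theorem}
Existence and membership in $\FIXP$ hold for any number of slots and any
click-through rates~\cite[Theorem~1.1]{HLN26}. We prove hardness.

\subsection{Gate Construction}
Take a sharing system from the bounded family of Theorem~\ref{thm:sharing}. Fix
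a constant integer $K\ge32$ such that $Kw$ is an integer for every weight $w$.
Create bidders $A_i,B_i$ for each variable $p_i$ and one bidder $\Guard$. The
items come in \emph{blocks}, each with its own \emph{scale} $V$.
\begin{itemize}
\item The \emph{controller} of $i$ has scale $V=V_i:=K^{7i}$. It contains an item
of $A_i$ of value $4V$, two items of $B_i$ of values $4V$ and $2V$, and an item of
$\Guard$ of value $V$.
\item Number the terms of $a_i$ and $b_i$ consecutively; there are at most six.
The $t$th term $w(4-p_j)$ gets a \emph{readout} of scale $V=V_i/K^t$. Put
$(U,m)=(A_i,wK^t)$ if the term belongs to $a_i$, and $(U,m)=(B_i,2wK^t)$ if it
belongs to $b_i$. The readout contains $m$ items of $U$ of value $16V$ each, an
item of $A_j$ of value $4V$, and an item of $\Guard$ of value $V$. Again
$U\ne A_j$.
\end{itemize}
Let $W_\ell$ be the total value of the items that $\ell$ owns in readouts. Set
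\[
 M_{A_i}=a_i^0V_i+\tfrac14W_{A_i},\qquad
 M_{B_i}=(2+2b_i^0)V_i+\tfrac14W_{B_i},
\]
and give $\Guard$ a budget larger than the total value of its items. The blocks
have constant size and all numbers have $O(n)$ bits, so the construction takes
polynomial time.

\subsection{Scale Separation}
\begin{lemma}\label{lem:scales}
In equilibrium, $\alpha_{\Guard}=1$ and all multipliers exceed $1/4$. All bids in
a block exceed all bids in the blocks of smaller scale.
\end{lemma}
\begin{proof}
No item is charged more than its own bid, so bidder $\ell$ pays at most
$\alpha_\ell$ times the total value of its items. Thus $\Guard$ does not exhaust
its budget, and $\alpha_{\Guard}=1$. The controller items of $A_i$ and $B_i$ are
worth $4V_i$ and $6V_i$, so each of their budgets exceeds a quarter of the
owner's total value. A multiplier of at most $1/4$ would leave part of this
budget unspent, which is impossible. Consequently the bids in a block of scale
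$V$ lie in $(V/2,16V]$. The scales are distinct powers of $K\ge32$, so these
intervals are disjoint.
\end{proof}

\subsection{Correctness}
\begin{proof}[Proof of Theorem~\ref{thm:gsp}]
Fix an equilibrium and put $p_i=4\alpha_{A_i}\in(1,4]$. By
Theorem~\ref{thm:sharing}, it is enough to verify~\eqref{eq:share}. We use
Lemma~\ref{lem:scales} throughout.

In a readout, each item of $U$ has a bid above $4V$, the item of $A_j$ has the bid
$p_jV\in(V,4V]$, and $\Guard$ bids $V$. So $A_j$ pays $V$, exactly what this block
adds to its budget. Bidder $U$ pays $mp_jV$, while the block adds $4mV$ to its
budget. This leaves $mV(4-p_j)$, which is $w(4-p_j)V_i$ if $U=A_i$ and twice that
if $U=B_i$.

From now on, measure bids and payments in units of $V_i$. Let $P$ and $Q$ be the
expected payments of $A_i$ and $B_i$ in their controller. Their budget conditions
have become
\begin{equation}\label{eq:gsp}
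 P\le a_i(\bm p),\qquad Q\le2+2b_i(\bm p),
\end{equation}
each with equality if the bidder's multiplier is below one. Both right-hand sides
exceed $2$. Hence
\begin{equation}\label{eq:two}
 \text{a bidder who pays at most $2$ in its controller has multiplier one.}
\end{equation}

Write $p=p_i$ and $p'=4\alpha_{B_i}$. In the controller, $A_i$ bids $p$, $B_i$
bids $p'$ and $p'/2$, and $\Guard$ bids $1$. Bids in lower blocks are less than
$1$. If $p<p'$, then $P\le\max\{p'/2,1\}\le2$. If $p'<p$, then both items of $B_i$
follow the item of $A_i$, so each is charged at most $1$ and $Q\le2$. In either
case~\eqref{eq:two} gives multiplier one to the bidder with the smaller
multiplier, a contradiction. So $p=p'$. Moreover $p>2$, since otherwise
$P\le p\le2$ and~\eqref{eq:two} would give $p=4$.

The bids in the controller are thus ranked as $p,\,p,\,p/2,\,1$. If $A_i$ comes
first, the two bidders pay $(p,2)$. If $B_i$ comes first, they pay $(p/2,p+1)$.
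Let $\pi$ be the probability of the first order and put $z=(1+\pi)/2$. Then
\[
 P=zp,\qquad Q=2+2(1-z)(p-1).
\]
Substituting in~\eqref{eq:gsp} gives the inequalities~\eqref{eq:share}. If $p<4$,
both multipliers are below one and both inequalities are equalities.
\end{proof}

\section{Throttling}\label{sec:throttling}

\subsection{Model}
Bidder $\ell$ has fixed rational bids $b_{\ell s}\ge0$ and a rational budget
$M_\ell>0$. Independently of the others, it is present with probability
$\theta_\ell$. Each item is sold by a second-price auction among the bidders
present. Ties follow a fixed priority order, and a bidder without competition
pays nothing. Let $C_\ell$ be the expected payment of $\ell$ when it is present:
\[
 C_\ell=\sum_s\ \sum_{\ell'\prec_s\ell}b_{\ell's}\,\theta_{\ell'}
 \prod_{\ell''\succ_s\ell',\ \ell''\ne\ell}(1-\theta_{\ell''}),
\]
where $\succ_s$ orders the bidders by their bids on $s$ and then by priority.

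\begin{definition}[{\cite[Definition~1]{CKK21}}]
A vector $\bm\theta$ of probabilities is a \emph{throttling equilibrium} if every
bidder has $\theta_\ell C_\ell\le M_\ell$, with equality if $\theta_\ell<1$.
\end{definition}

\begin{theorem}\label{thm:throttling}
Finding an exact throttling equilibrium is $\FIXP$-complete, even if every item
has at most three positive bids and no two of them are equal.
\end{theorem}
By~\eqref{eq:rho}, the equilibria are the solutions of
$\theta_\ell=\rho(C_\ell/M_\ell)$. As noted in~\cite{CKK21}, such a fixed-point
description gives existence and membership in $\FIXP$.

\subsection{Gate Construction}
Take a reciprocal system from Theorem~\ref{thm:reciprocal}, and let $k$ be a
large constant integer. For each $i$ create a bidder $X_i$ with budget $1$ and a
bidder $Y_i$ with budget $2(k+1)$. Add one bidder $\Guard$ with budget $1$. Define
\begin{equation}\label{eq:decode}
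 x_j=\frac{(k+1)\theta_{X_j}-1}k ,
\end{equation}
and expand
\begin{equation}\label{eq:expand}
 k-1+2L_i(\bm x)=d_i+\sum_jd_{ij}\theta_{X_j}.
\end{equation}
Here $d_{ij}=2w_{ij}(k+1)/k\ge0$, and $d_i=k-1+2c_i-\frac2k\sum_jw_{ij}$ is
positive once $k$ is large enough. For each $i$ create the items in
Table~\ref{tab:throttle}. They meet the restriction in the theorem.

\begin{table}[H]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Item & Highest bid & Second bid & Third bid\\
\midrule
constant & $Y_i:\ 2d_i$ & $\Guard:\ d_i$ & \\
readout, for each $j$ with $d_{ij}>0$ & $Y_i:\ 2d_{ij}$ & $X_j:\ d_{ij}$ & \\
first link & $Y_i:\ k+2$ & $X_i:\ k+1$ & $\Guard:\ k+\frac12$\\
second link & $X_i:\ 2$ & $Y_i:\ 1$ & $\Guard:\ \frac12$\\
\bottomrule
\end{tabular}
\caption{The items for equation $i$. All other bids are zero.}
\label{tab:throttle}
\end{table}

\subsection{Correctness}
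\begin{proof}[Proof of Theorem~\ref{thm:throttling}]
Fix an equilibrium. A bidder pays nothing for an item on which its bid is zero or
is the lowest positive bid. Hence $\Guard$ never pays and is always present, and
$X_i$ pays only for its own two links.

If exactly one of $X_i,Y_i$ is present, it wins both links and pays
$(k+\frac12)+\frac12=k+1$. If both are present, $Y_i$ pays $k+1$ for the first
link and $X_i$ pays $1$ for the second. The constant and readout items
add~\eqref{eq:expand} to $C_{Y_i}$. Therefore
\[
 C_{Y_i}=2\bigl(k+L_i(\bm x)\bigr),\qquad C_{X_i}=k+1-k\theta_{Y_i}\ge1 .
\]
Put $\Lambda=\max\{1,L_i(\bm x)\}$. The equilibrium equations give
\[
 \theta_{Y_i}=\frac{k+1}{k+\Lambda},\qquad
 \theta_{X_i}=\frac1{k+1-k\theta_{Y_i}}=\frac{k+\Lambda}{(k+1)\Lambda}.
\]
By~\eqref{eq:decode}, $x_i=1/\Lambda=\rho(L_i(\bm x))$. So $\bm x$ solves the
reciprocal system, and Theorem~\ref{thm:reciprocal} completes the proof.
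\end{proof}

\section*{AI Disclosure}
An AI system produced the proofs and the text of this paper. They have not been
refereed or formally verified.

\begin{thebibliography}{99}
\bibitem{AAM22} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\mathbb R$-complete.
\emph{Journal of the ACM} 69(1), 2022.

\bibitem{CDT09} X.~Chen, X.~Deng, and S.-H.~Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM} 56(3), 2009.

\bibitem{CKK21} X.~Chen, C.~Kroer, and R.~Kumar.
Throttling equilibria in auction markets. \emph{WINE}, 2021.

\bibitem{DLPST26} D\"utting, Li, Paes Leme, Spendlove, and Teng.
The 2026 paper introducing the sponsored-shopping model, as cited
in~\cite{HLN26}.

\bibitem{EY10} K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing} 39(6), 2010.

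\bibitem{FGHLP23} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos,
and D.~Po\c{c}as.
On the complexity of equilibrium computation in first-price auctions.
\emph{SIAM Journal on Computing} 52(1), 2023. arXiv:2103.03238.
The result we use is Proposition~5.4 in a preprint version.

\bibitem{FRHH24} A.~Filos-Ratsikas, K.~A.~Hansen, K.~H\o gh, and A.~Hollender.
PPAD-membership for problems with exact rational solutions: a general approach
via convex optimization. \emph{STOC}, 2024. arXiv:2312.01237.

\bibitem{HLN26} K.~A.~Hansen, Y.~Li, and X.~Nie.
Complexity of autobidding equilibria in GSP sponsored shopping.
arXiv:2610.13716, 2026.

\bibitem{HLY26} Y.~Huang, Z.~Liu, and Y.~Yan.
On the complexity of exact autobidding equilibria. arXiv:2611.04475, 2026.

\bibitem{LT24} J.~Li and P.~Tang.
Vulnerabilities of single-round incentive compatibility in auto-bidding: theory
and evidence from ROI-constrained online advertising markets.
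\emph{IJCAI}, 2024. arXiv:2210.06107.

\bibitem{Liu26} Z.~Liu.
Tight inapproximability of pacing and throttling equilibria in second-price
auctions. arXiv:2608.16682, 2026.

\bibitem{LTY26} Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria.
arXiv:2606.06317, 2026.

\bibitem{Pap94} C.~H.~Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of
existence. \emph{Journal of Computer and System Sciences} 48(3), 1994.

\bibitem{Shi26} N.~Shimizu.
FIXP-completeness in second-price auctions. arXiv:2611.00543, 2026.
\end{thebibliography}
\end{document}
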